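\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb{R}}}
\def\TL{{\mathcal{TL}}}

\begin{document}

\title[Affinity of 2-local isometries]{On the affinity of 2-local surjective isometries:\\
a proof without the Mazur--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mori proved that a mapping of a normed space $X$ which agrees, at any two points, with some surjective isometry of $X$ is affine, provided that the extreme points of the closed unit ball have dense real linear span.
We give a two-paragraph proof of this theorem from the definitions.
We also show that the conclusion fails for the separable space $L^1[0,1]$, which answers a question of Mori.
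\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Let $X$ be a real or complex normed space.
By an \emph{isometry} we mean any distance-preserving mapping, and we call $\Phi\colon X\to X$ \emph{affine} if $\Phi-\Phi(0)$ is real linear.
Following \cite{Mori}, we write $\Phi\in\TL(X)$ if, whenever $a,b\in X$, some surjective isometry of $X$ sends $a$ to $\Phi(a)$ and $b$ to $\Phi(b)$.
Such a $\Phi$ preserves distances, but it need not be surjective.

Two-point conditions of this type go back to \v{S}emrl's work on automorphisms and derivations \cite{S}.
For isometries that are not assumed linear, they were studied by Moln\'ar \cite{Mol} on $B(H)$, and by Hatori and Oi \cite{HO} and Oi \cite{O} on function spaces.
Mori \cite[Theorem 2.5]{Mori} found a geometric criterion: if the extreme points of the closed unit ball have dense real linear span, then all members of $\TL(X)$ are affine.
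This applies in particular to unital C$^*$-algebras.

Mori's proof is the only earlier one known to us.
It first applies the Mazur--Ulam theorem \cite{MU} to the interpolating isometries, in order to show that $\Phi$ preserves differences in extreme directions.
It then derives homogeneity along these directions, for negative and then for positive scalars.
Next, it repeats the argument for translates of $\Phi$, and compares the images of parallel lines at infinity.
Finally, it passes to linear combinations and their limits.

In this note we show that much less is needed.
We transfer a purely metric property, namely that two balls have only one common point, and any surjective isometry obviously preserves this.
Thus the Mazur--Ulam theorem, the preservation of extreme points and the homogeneity step all drop out, and no other theorem takes their place.
Additivity then comes from the fact that a bounded arithmetic progression is constant.

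The plan of treating extreme directions first and then using a bound at infinity is Mori's.
The use of unique metric midpoints is classical: it is the idea of Baker's theorem \cite{B} that isometries into strictly convex spaces are affine (see \cite{MS} for a recent extension).
The observation on progressions is the familiar one-dimensional discrete Liouville theorem.

Section \ref{sec:proof} contains the whole proof.
Section \ref{sec:example} is an independent supplement, showing that the assumption on extreme points cannot be replaced by separability.

\section{Affinity of mappings in $\TL$}\label{sec:proof}

\begin{theorem}[Mori]\label{thm}
Let $E$ be the set of extreme points of the closed unit ball of a normed space $X$, and suppose that $\operatorname{span}_{\R}E$ is dense in $X$.
If $\Phi\in\TL(X)$, then $\Phi$ is affine.
\end{theorem}

\begin{proof}
Let $v$ be a real multiple of a point of $E$, put $r:=\lVert v\rVert$, and let $x\in X$.
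The only point within distance $r$ of both $x+v$ and $x-v$ is $x$: if $x+z$ is such a point, then $\lVert v\pm z\rVert\leq r$, so $z=0$ by extremality.
Some surjective isometry sends $x\pm v$ to $\Phi(x\pm v)$, so there is also only one point within distance $r$ of both $\Phi(x+v)$ and $\Phi(x-v)$.
Since $\Phi$ is an isometry, $\Phi(x)$ and $\frac12\bigl(\Phi(x+v)+\Phi(x-v)\bigr)$ are such points.
Hence
\begin{equation}\label{eq}
\Phi(x+v)+\Phi(x-v)=2\Phi(x),\qquad x\in X.
\end{equation}

Now fix $y\in X$ and put $D(x):=\Phi(x+y)-\Phi(x)$.
Then $D$ also satisfies \eqref{eq}, so $D(x),\,D(x+v),\,D(x+2v),\ldots$ is an arithmetic progression.
All its terms have norm $\lVert y\rVert$, so it is constant, and $D(x+v)=D(x)$.
As this holds for all $x$ and all $v$ as above, $D$ is constant on $\operatorname{span}_{\R}E$, and by continuity on $X$.
The identity $D(x)=D(0)$, for all $x$ and $y$, says that $\Phi-\Phi(0)$ is additive.
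Being continuous, it is real linear.
\end{proof}

\begin{remark}
The proof gives more, because it asks so little of the interpolating mappings.
Let $X$ be as in Theorem \ref{thm} and let $\Phi$ be an isometry from $X$ into any normed space $Y$.
Suppose that for all $a,b\in X$ with $a-b\in\R E$ there is an injective $1$-Lipschitz mapping $S\colon Y\to X$ with $S(\Phi(a))=a$ and $S(\Phi(b))=b$.
Then $\Phi$ is affine.
Indeed, take $S$ for the pair $x\pm v$.
It sends every point within distance $r$ of both $\Phi(x+v)$ and $\Phi(x-v)$ to $x$, so there is at most one such point, and the rest of the proof is unchanged.
Here $S$ need not be affine, and the Mazur--Ulam theorem does not apply to it.
\end{remark}

\section{A separable non-affine example}\label{sec:example}
Mori constructed a non-affine member of $\TL(X)$ for an ultrapower $X$ of $L^1[0,1]$, using the isometry $f\mapsto f_+\oplus f_-$ \cite[Example 2.4]{Mori}.
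He asked whether all members of $\TL(X)$ are affine when $X$ is a separable Banach space \cite[Question 2.6]{Mori}.
We show that the answer is negative.
If the positive and negative parts are replaced by \emph{strictly} monotone functions of $f$, then the ultrapower becomes unnecessary.
Nonlinear isometries of $L^1[0,1]$ also appear in \cite{MS}; what matters here is membership in $\TL$.

Let $m$ be Lebesgue measure on $[0,1]$, and let $L^1$ be the real Banach space $L^1[0,1]$.
For a measurable set $A$, let $L^1(A)$ be the subspace of functions vanishing outside $A$.
The next lemma is a case of the known description of the orbits of the isometry group of $L^1$ (cf.\ \cite[Chapter IX]{R}).
We include a proof.

\begin{lemma}\label{lem}
Let $h,k\in L^1$ satisfy $\lVert h\rVert=\lVert k\rVert$ and $m\{h=0\}=m\{k=0\}$.
Then $Th=k$ for some linear surjective isometry $T$ of $L^1$.
\end{lemma}

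\begin{proof}
Given $u\in L^1$ of norm one, put $F(s):=\int_0^s\lvert u\rvert\,dm$.
This continuous distribution function pushes the measure $\lvert u\rvert\,dm$ forward to $m$.
Hence $V_ug:=u\cdot(g\circ F)$ defines a linear isometry from $L^1$ into $L^1(\{u\neq0\})$ with $V_u1=u$.
Its range is closed and contains $V_u\chi_{[0,F(s)]}=u\chi_{[0,s]}$ for every $s$.
Step functions are dense in $L^1(\lvert u\rvert\,dm)$, so the range is all of $L^1(\{u\neq0\})$.

We may assume $\lVert h\rVert=\lVert k\rVert=1$.
Then $V_kV_h^{-1}$ is a linear isometry from $L^1(\{h\neq0\})$ onto $L^1(\{k\neq0\})$ which sends $h$ to $k$.
If the two zero sets have positive measure, the same construction, applied to their normalized characteristic functions, gives a linear isometry from $L^1(\{h=0\})$ onto $L^1(\{k=0\})$.
Otherwise both of these spaces are trivial.
In either case, the direct sum of the two isometries is the required $T$.
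\end{proof}

\begin{proposition}
There is a non-affine mapping in $\TL(L^1)$.
\end{proposition}

\begin{proof}
Put $\alpha(t):=t+\lvert t\rvert/2$ and $\beta(t):=t-\lvert t\rvert/2$ for $t\in\R$, and define $\Phi\colon L^1\to L^1$ by
\[
\Phi(f)(s):=
\begin{cases}
\alpha(f(2s)), & 0\leq s<1/2,\\
\beta(f(2s-1)), & 1/2\leq s\leq1.
\end{cases}
\]
We have $\Phi(0)=0$, whereas $\Phi(1)+\Phi(-1)$ equals $1$ on $[0,1/2)$.
So $\Phi$ is not affine.

Let $f,g\in L^1$.
Since $\alpha$ and $\beta$ are increasing and $\alpha(t)+\beta(t)=2t$, we get
\[
\lVert\Phi(f)-\Phi(g)\rVert
=\frac12\int_0^1\bigl(\lvert\alpha(f)-\alpha(g)\rvert+\lvert\beta(f)-\beta(g)\rvert\bigr)\,dm
=\lVert f-g\rVert.
\]
Since $\alpha$ and $\beta$ are injective, we also get $m\{\Phi(f)=\Phi(g)\}=m\{f=g\}$.
Lemma \ref{lem} therefore provides a linear surjective isometry $T$ with $T(f-g)=\Phi(f)-\Phi(g)$.
The surjective isometry $x\mapsto\Phi(g)+T(x-g)$ agrees with $\Phi$ at $f$ and at $g$.
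Thus $\Phi\in\TL(L^1)$.
\end{proof}

\end{document}
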